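# The nonatomic part of a Hardy space

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask which nonatomic Banach lattices are isomorphic to complemented subspaces of the Hardy space $H_1(\mathbf T^n)$. For $n\ge2$ we show that they are exactly those complemented in $\operatorname{Rad}H_1(\mathbf T^{n-1})$. Thus the tent space $T^1$ is the largest nonatomic lattice complemented in $H_1(\mathbf T^2)$. For $n=1$ there are only two such lattices, $L_2$ and $\ell_1(L_2)$. We also show that $H_1(\mathbf T^n)$ is primary for every $n$, which identifies the atomic part of any lattice structure on this space.

## 1. Introduction

By a theorem of Maurey [14], the space $H_1(\mathbf T)$ has an unconditional basis, so it may be regarded as a sequence space. Kalton and Wojtaszczyk [9] asked whether it may also be regarded as a function space, that is, as a nonatomic Banach lattice. They proved that a space $Y$ with an unconditional basis is isomorphic to an order-continuous nonatomic lattice precisely when $Y\sim Y(\ell_2)$. McClaran [15] then settled the case without order continuity.

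Combined with Bourgain's work [2], [3], this criterion gives a negative answer for all the spaces $H_1(\mathbf T^n)$. Write $E\prec F$ when $E$ is isomorphic to a complemented subspace of $F$. It is shown in [9] that no relation in the chain
$$\ell_2\prec H_1(\mathbf T)\prec \operatorname{Rad}H_1(\mathbf T)\prec H_1(\mathbf T^2)\prec \operatorname{Rad}H_1(\mathbf T^2)\prec\cdots$$
can be reversed, and that the first, third, fifth, ... terms are function spaces while the others are not.

These results leave open how large a part of a Hardy space can be a function space. Our main result (Theorem 2.1) answers this question. For $n\ge2$ and every nonatomic Banach lattice $Z$,
$$Z\prec H_1(\mathbf T^n)\quad\Longleftrightarrow\quad Z\prec \operatorname{Rad}H_1(\mathbf T^{n-1}).$$
So exactly one variable is lost. We do not assume that $Z$ has a basis, and the proof does not use Bourgain's theorems.

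For $n=2$ this characterizes the tent space of Coifman, Meyer and Stein [6] in terms of the Banach space $H_1(\mathbf T^2)$. For $n=1$ we obtain a complete list, even up to lattice isomorphism (Theorem 3.3). This should be compared with the variety of other complemented subspaces of $H_1(\mathbf T)$ found in [18] and [19].

We finish with the atomic part. We show that $H_1(\mathbf T^n)$ and $\operatorname{Rad}H_1(\mathbf T^n)$ are primary for all $n$. For $H_1(\mathbf T)$ and $H_1(\mathbf T^2)$ this is due to Müller [16], [17]. It follows that the atoms of any lattice isomorphic to $H_1(\mathbf T^n)$ span a copy of the whole space. We do not classify the possible order structures on this span.

## 2. Nonatomic lattices in Hardy spaces

All spaces are real, and we follow [13] for Banach lattices. We often use Krivine's inequality ([13], Theorem 1.f.14): any operator $T$ between Banach lattices satisfies
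$$\Big\|\Big(\sum|Tx_i|^2\Big)^{1/2}\Big\|\le K_G\|T\|\,\Big\|\Big(\sum|x_i|^2\Big)^{1/2}\Big\|.\tag{2.1}$$
We also use Pełczyński's decomposition method: if $\ell_1(E)\prec E$ and $E\prec F\prec E$, then $F\sim E\sim\ell_1(E)$.

Fix $n\ge1$. For a dyadic box $R\subset[0,1]^n$ let $h_R$ be the product of the Haar functions of its sides, so that $|h_R|=1_R$. The space $H=H_1(\delta^n)$ consists of the series $a=\sum a_Rh_R$ with
$$\|a\|=\int Sa<\infty,\qquad Sa=\Big(\sum|a_R|^21_R\Big)^{1/2}.$$
Taking coefficients in $\ell_2$ gives $H_1(\delta^n,\ell_2)$, and we put $H_1(\delta^0,\ell_2)=\ell_2$. For $n\ge1$ these spaces are isomorphic to $H_1(\mathbf T^n)$ and $\operatorname{Rad}H_1(\mathbf T^n)$ respectively ([14]; see [9], Section 3). Each is isomorphic to its $\ell_1$-sum, as one sees by considering the boxes inside a sequence of disjoint cubes. In particular it does no harm that we omit the constant function from the Haar system.

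The dual norm for the pairing $\langle a,b\rangle=\sum a_Rb_R|R|$ is denoted by $\|b\|_*$. Since $\|a\|\le\|Sa\|_{4/3}$, the Littlewood–Paley inequalities give
$$\|Sb\|_4\le c_n\|b\|_*.\tag{2.2}$$
By monotone convergence, every $\|\cdot\|_*$-bounded functional on the finite Haar sums comes from an element of $H$. Thus $H$ is a separable dual space.

Put $W=\ell_1(H_1(\delta^{n-1},\ell_2))$. This is $\ell_1(\ell_2)$ if $n=1$, and is isomorphic to $\operatorname{Rad}H_1(\mathbf T^{n-1})$ if $n\ge2$.

**Theorem 2.1.** *A nonatomic Banach lattice is isomorphic to a complemented subspace of $H_1(\mathbf T^n)$ if and only if it is isomorphic to a complemented subspace of $W$.*

The proof has two steps. First we move the lattice to a space $X$ in which some of the martingale variables have become $L_1$-variables. Here we average over changes of sign, in the manner of Kalton [8]. Then we remove the $L_1$-variables. The model for this step is the theorem of Lewis and Stegall [12] that a representable operator on $L_1$ factors through $\ell_1$.

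Let $\bar{\mathbf N}=\{0,1,\dots,\infty\}$ with its compact topology. Let $\mathcal F_j$ be the $j$-th dyadic algebra on $[0,1]$, and let $\mathcal F_\infty$ be the Borel algebra. For $m\in\bar{\mathbf N}^n$ let $E_m$ be the conditional expectation on $\mathcal F_m=\mathcal F_{m_1}\otimes\dots\otimes\mathcal F_{m_n}$. An integer $l$, used as such an index, stands for $(l,\dots,l)$. We have $E_lE_m=E_{l\wedge m}$, and by Doob's inequality $M=\sup_mE_m$ has norm at most $2^n$ on $L_2$.

Let $\partial$ be the set of those $m$ which have an infinite coordinate. Define $X$ to be the Banach lattice of families $f=(f_m)_{m\in\partial}$, where $f_m$ is an $\mathcal F_m$-measurable $\ell_2$-valued function and
$$\|f\|=\int Sf<\infty,\qquad Sf=\Big(\sum_m|f_m|^2\Big)^{1/2}.$$
For a Haar series $a$ and $m\notin\partial$ we put $a_m=\sum a_R1_R$, summing over the atoms $R$ of $\mathcal F_m$. In both $H$ and $X$, the projection which keeps the indices $m\in A$ is denoted by $\Pi_A$.

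We need the following simple observation.

$(*)$ *A family of nonnegative functions is uniformly integrable if the convex hull of their squares is bounded in $L_{1/2}$.*

Otherwise there are members $g_i$ and disjoint sets $A_i$ with $\int_{A_i}g_i\ge\eta>0$, and then $\int(N^{-1}\sum_{i\le N}g_i^2)^{1/2}\ge\eta\sqrt N$.

Now let $Z\prec H$ be a nonzero nonatomic lattice. It is separable, has the Radon–Nikodym property and contains no $c_0$. Hence it is an order-continuous Köthe space on $[0,1]$ with $L_\infty\subset Z\subset L_1$, and $Z^*$ is its Köthe dual ([13], Theorem 1.b.14). Its order intervals are weakly compact. Since it contains no $c_0$, the convex solid hull of a weakly compact subset is relatively weakly compact ([1], Chapter 4).

**Proposition 2.2.** *There are operators $U:Z\to X$ and $V:X\to Z$ such that $VU=I$, and $V\Pi_AU$ is a multiplication operator for each finite $A\subset\partial$.*

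*Proof.* Take $J:Z\to H$ and $Q:H\to Z$ with $QJ=I$, and put $C=\|J\|\|Q\|$. Let $Z_0$ be the dyadic step functions, which are dense in $Z$, and let $H_0$ be the finite Haar sums. Let $\Gamma_k$ be the finite group of $\mathcal F_k$-measurable functions on $[0,1]$ with values $\pm1$. For such a function $\theta$ and $x=z\oplus h\in Z_0\oplus H_0$ consider the Haar series
$$u_\theta x=J\theta z+Q^*\theta J^*h .$$
For each clopen $A\subset\bar{\mathbf N}^n$ define functions on $[0,1]^n$ by
$$G^A_k(x,y)=\operatorname*{Av}_{\theta\in\Gamma_k}\ \sum_{m\in A\setminus\partial}(u_\theta x)_m(u_\theta y)_m .$$
For any finite system of convex weights $\lambda_\theta$, (2.1) gives
$$\int\Big(\sum\lambda_\theta (Su_\theta z)^2\Big)^{1/2}\le K_G\|J\|\|z\|.\tag{2.3}$$
Also $\|u_\theta h\|_*\le C\|h\|_*$. With (2.2) this shows that the convex hull of $\{G^A_k(x,x)\}_k$ is bounded in $L_{1/2}$.

*Construction of $U$.* Every sequence of nonnegative measurable functions has convex combinations of its tails converging almost everywhere in $[0,\infty]$ ([7], Lemma A1.1). This applies to countably many sequences at once, with common weights, by taking a disjoint union of measure spaces. There are countably many clopen sets, and $Z_0\oplus H_0$ has countable dimension. So by polarization we find convex combinations $\bar G_k=\sum_{j\ge k}\lambda_{kj}G_j$ such that, off one null set,
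$$G^A(x,y)=\lim_k\bar G^A_k(x,y)$$
exists for all $A,x,y$. The limits are finite by Fatou's lemma.

At almost every point, $G^A$ is a positive semidefinite form which is additive in $A$. It therefore extends to a measure on the countable compact space $\bar{\mathbf N}^n$. Thus
$$G^A=\sum_{m\in A}G^m,\qquad G^m=\lim_NG^{A(m,N)},$$
where $A(m,N)$ consists of the $l$ with $l_\nu=m_\nu$ when $m_\nu<\infty$, and $l_\nu\ge N$ otherwise. The second formula shows that $G^m$ may be taken $\mathcal F_m$-measurable.

Apply the Gram–Schmidt process pointwise to a fixed Hamel basis of $Z_0\oplus H_0$. We obtain $\mathcal F_m$-measurable $\ell_2$-valued functions $f_m(x)$, linear in $x$, with
$$(f_m(x),f_m(y))=G^m(x,y).$$
If $z\in Z_0$ and $y\in Z^*$, then
$$\operatorname*{Av}_{\theta\in\Gamma_k}\Big(\int\theta zy\Big)^2=\sum_{|K|=2^{-k}}\Big(\int_Kzy\Big)^2\longrightarrow0.$$
Taking $y=J^*h_R$ shows that $f_m(z)=0$ for $m\notin\partial$. We define $Uz=(f_m(z))_{m\in\partial}$. By (2.3) and Fatou's lemma, $U$ extends to a bounded operator on $Z$.

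*Construction of $V$.* Fix $h\in H_0$ and put $\beta_m=|f_m(h)|$. Then $\sum\beta_m^2$ is integrable. For finitely many $m$, choose nonnegative $\mathcal F_m$-measurable dyadic step functions $\psi_m$. For large $N$ the sets $A(m,N)$ are disjoint, and $\psi_m$ is $\mathcal F_l$-measurable for every $l\in A(m,N)$.

Define $a\in H$ by $a_l=\psi_m(u_\theta h)_l$ for $l\in A(m,N)\setminus\partial$, and $a_l=0$ for other $l$. Averaging the inequality $\langle a,u_\theta h\rangle\le C\|h\|_*\|a\|$ and using concavity of the square root, we get
$$\int\sum_m\psi_m\bar G_k^{A(m,N)}(h,h)\le C\|h\|_*\int\Big(\sum_m\psi_m^2\bar G_k^{A(m,N)}(h,h)\Big)^{1/2}.$$
Let $k\to\infty$, using Fatou's lemma on the left and boundedness in $L_2$ on the right. Then let $N\to\infty$. The result is
$$\int\sum\psi_m\beta_m^2\le C\|h\|_*\int\Big(\sum\psi_m^2\beta_m^2\Big)^{1/2}.$$
By dominated and then monotone convergence this holds for every family of nonnegative $\mathcal F_m$-measurable functions $\psi_m$. Given $g\in X$, take $\psi_m=|g_m|/\beta_m$ where $\beta_m>0$. We obtain $\int\sum|g_m|\beta_m\le C\|h\|_*\|g\|$. Hence
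$$\langle Tg,h\rangle=\int\sum_{m\in\partial}(g_m,f_m(h))$$
defines a bounded operator $T:X\to H$. Put $V=QT$.

*The products.* We first show that, for fixed $z$ and $h$, the functions $\sum_m|a_mb_m|$ with $a=u_\theta z$ and $b=u_\theta h$ are uniformly integrable.

For $\lambda>0$ let $D=\{Sa>\lambda\}$. Write $a=a'+a''$, where $a'$ contains the boxes with $|R\cap D|\le|R|/2$. Then
$$\int(Sa')^2\le2\int_{D^c}(Sa)^2\le2\lambda\|a\|.$$
By (2.2), the functions $\sum|a'_mb_m|\le Sa'\,Sb$ are therefore bounded in $L_{4/3}$ for fixed $\lambda$. The function $Sa''$ is supported in $\{M1_D>1/2\}$, a set of measure at most $4^{n+1}\|a\|/\lambda$. By (2.3) and $(*)$, $\|a''\|\to0$ uniformly in $\theta$ as $\lambda\to\infty$. Since $\int\sum|a''_mb_m|\le\|a''\|\|b\|_*$, uniform integrability follows.

Let $A$ be clopen. Put $\Delta_k=\operatorname{Av}_{\theta\in\Gamma_k}\theta Q\Pi_AJ\theta$ and $\bar\Delta_k=\sum_j\lambda_{kj}\Delta_j$. We can now pass to the limit under the integral:
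$$\langle T\Pi_AUz,h\rangle=\int G^A(z,h)=\lim_k\langle J\bar\Delta_kz,h\rangle .$$
The vectors $\bar\Delta_kz$ lie in the convex solid hull of $Q\Pi_AJ[-|z|,|z|]$, which is relatively weakly compact. Every weak cluster point $x$ satisfies $Jx=T\Pi_AUz$. So $\bar\Delta_kz\to V\Pi_AUz$ weakly.

For $A=\bar{\mathbf N}^n$ this gives $VU=I$. In general $\bar\Delta_k$ commutes with $\Gamma_k$, so $V\Pi_AU$ commutes with multiplication by every dyadic step function. It is therefore multiplication by $V\Pi_AU1$. Finally, the projection corresponding to a finite set is a strong limit of projections corresponding to clopen sets. ∎

We turn to the second step. For $m\in\partial$ let $|m|$ be the largest finite coordinate of $m$, or $0$ if there is none. Write $\Pi_{\le j}$ and $\Pi_{\ge j}$ for the projections of $X$ given by $|m|\le j$ and $|m|\ge j$. The first involves only finitely many indices.

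Given an increasing sequence of integers $\kappa=(\kappa_j)_{j\ge0}$, let $m^\kappa$ be obtained from $m$ by replacing each infinite coordinate by $\kappa_{|m|}$. Let $X_\kappa$ be the space of families $(f_m)$ as above with
$$\|f\|_\kappa=\int\Big(\sum_mE_{m^\kappa}|f_m|^2\Big)^{1/2}<\infty .$$
We use the same symbol for the norm of $X_\kappa(\ell_2)$, which is isometric to $X_\kappa$. For a measurable $F\subset[0,1]^n$ define a contraction $C_F$ on $X$ by
$$(C_Ff)_m=f_m1_{\{E_m1_F\ge1/2\}}.$$

**Lemma 2.3.** (a) *$X_\kappa\prec W$, with constants depending only on $n$.*

(b) *$\|f\|\le2^n\|f\|_\kappa$.*

(c) *If $f^j\in\Pi_{\ge j}X$, the sets $F_j$ are measurable and $l_j\le\kappa_j$, then*
$$\|(C_{F_j}f^j)_j\|_\kappa\le4^{n+1}\int\Big(\sum_jE_{l_j}\big[1_{F_j}(Sf^j)^2\big]\Big)^{1/2}.$$

*Proof.* (a) The restrictions of the functions $f_m$ to an atom of $\mathcal F_{m^\kappa}$, with the normalized $L_2$-norm, form a copy of $\ell_2$. The index $(\infty,\dots,\infty)$ thus contributes a finite $\ell_1$-sum of Hilbert spaces.

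Divide the other indices into finitely many classes, according to the set $\Sigma$ of infinite coordinates and the first $\nu$ with $m_\nu=|m|$. Within a class, regard the variables in $\{\nu\}\cup\Sigma$ as a single variable. The increasing algebras $\mathcal F_j\otimes\mathcal F_{\kappa_j}^{\otimes\Sigma}$ can be identified with the algebras $\mathcal F_{j+|\Sigma|\kappa_j}$ on $[0,1]$. So the part of $X_\kappa$ belonging to this class is isometric to a band in $H_1(\delta^{n-|\Sigma|},\ell_2)$, and hence to a band in $W$.

(b) For $\phi_i\ge0$ and $p_i\in\bar{\mathbf N}^n$ we have the familiar inequalities
$$\int\Big(\sum\phi_i\Big)^{1/2}\le2^n\int\Big(\sum E_{p_i}\phi_i\Big)^{1/2},\tag{2.4}$$
$$\int\Big(\sum(E_{p_i}\phi_i^{1/4})^4\Big)^{1/2}\le2^n\int\Big(\sum\phi_i\Big)^{1/2}.\tag{2.5}$$
To see (2.4), let $g=\eta+\sum E_{p_i}\phi_i$ with $\eta>0$, and put $w=(Mg^{1/4})^2$. Then $\int w\le4^n\int g^{1/2}$. By Jensen's inequality $1/w\le E_p(g^{-1/2})$ for every $p$, so $\int\sum\phi_i/w\le\int g^{1/2}$. Now apply the Cauchy–Schwarz inequality and let $\eta\to0$. Inequality (2.5) follows by interpolating the map $(u_i)\mapsto(E_{p_i}u_i)$ between $L_2(\ell_2)$ and $L_2(\ell_\infty)$. Assertion (b) is a case of (2.4).

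(c) We may assume that the right side is finite. Fix $j$ and $m$ with $|m|\ge j$. Put $g=(C_{F_j}f^j)_m$ and $p=m\wedge l_j$, and note that $p\le m^\kappa$. Set
$$\psi=E_p|g|^2=E_{l_j}|g|^2,\qquad \chi=E_{l_j}(1_{F_j}|g|^2).$$
Since $E_m1_{F_j}\ge1/2$ on the support of $g$, we have $\chi\le\psi\le2E_p\chi$. As $\psi$ is $\mathcal F_p$-measurable, it follows that $\psi^{1/4}\le2E_p\chi^{1/4}$. Summing over $j$ and $m$, and using (2.4) and then (2.5), we get
$$\|(C_{F_j}f^j)_j\|_\kappa\le2^n\int\Big(\sum\psi\Big)^{1/2}\le4^{n+1}\int\Big(\sum\chi\Big)^{1/2}.$$
This implies (c). ∎

The next lemma allows us to replace the conditional expectations in (c) by convex combinations, to which (2.1) applies.

**Lemma 2.4.** *Let $\mathcal K$ be a nonempty convex set of nonnegative functions on $[0,1]^n$, bounded in $L_{1/2}$, and let $\varepsilon>0$. There are a set $F$ with $|F|>1-\varepsilon$ and an integer $N$ with the following property. For each $g\in\mathcal K$ there are $l\le N$ and $k\in\mathcal K$ such that*
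$$\int\big(E_l(1_Fg)-k\big)_+^{1/2}<\varepsilon .$$

*Proof.* Let $\mathcal P$ be the set of nonnegative $v\in L_\infty$ with $\int vk\le1$ for all $k\in\mathcal K$. If $0\le u\in L_1$ and $\int uv\le1$ for all $v\in\mathcal P$, then
$$\inf_{k\in\mathcal K}\|(u-k)_+\|_1=0.\tag{2.6}$$
Otherwise we could separate $u$ from the convex set of integrable functions dominated by a member of $\mathcal K$, and a multiple of the separating functional would be a $v\in\mathcal P$ with $\int uv>1$.

Choose a sequence $(v_i)$ dense in $\mathcal P$ for convergence in measure. If all the $v_i$ vanished on a set $A$ of positive measure, (2.6) would apply to every multiple of $1_A$. This contradicts the boundedness of $\mathcal K$. So Lusin's theorem gives a compact $F$ with $|F|>1-\varepsilon$ on which the $v_i$ are continuous, nonnegative and have no common zero. We may assume that no point of $F$ has a dyadic rational coordinate.

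The measures $1_Fg\,dt$, $g\in\mathcal K$, are then bounded. Let $\mathcal M$ be their weak* closure in $C(F)^*$. Take $\mu\in\mathcal M$, and let $u$ be the density of its absolutely continuous part. We have $\int uv_i\le\int v_i\,d\mu\le1$, so by Fatou's lemma $u$ satisfies the hypothesis of (2.6).

The dyadic averages $E_l\mu$ are bounded in $L_1$ and tend to $u$ almost everywhere, hence in $L_{1/2}$. So there are $l$ and $k\in\mathcal K$ with
$$\int(E_l\mu-k)_+^{1/2}<\varepsilon.$$
Dyadic cubes meet $F$ in clopen sets, so this inequality persists in a weak* neighbourhood of $\mu$. Finitely many such neighbourhoods cover $\mathcal M$. ∎

Let $\mathcal X$ be the band in $X(\ell_2)$ of sequences $(f^j)_{j\ge0}$ with $f^j\in\Pi_{\le j}X$. By (2.1), the formula
$$\Phi\big((f^j)_j\big)=(\Pi_{\ge j}UVf^j)_j$$
defines a bounded operator $\Phi:\mathcal X\to X(\ell_2)$.

**Proposition 2.5.** *The operator $\Phi$ is a norm limit of operators which factor through $W$.*

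*Proof.* It is enough to consider the part of $\mathcal X$ on which the set $\Sigma$ of infinite coordinates is fixed. The corresponding part of $X$ is $L_1([0,1]^\Sigma;Y)$, where $Y=H_1(\delta^{n-|\Sigma|},\ell_2)$. Let $Y_j\subset Y$ be the band of the boxes whose sides are all at least $2^{-j}$, with $Y_j=Y$ if $|\Sigma|=n$. Our part of $\mathcal X$ is $L_1([0,1]^\Sigma;\mathcal Y)$, where
$$\mathcal Y=\{(y^j)\in Y(\ell_2):y^j\in Y_j\}.$$

Call a vector rational if it has finitely many nonzero coordinates, all rational. For each rational $y\in Y$, apply the Radon–Nikodym property of $Z$ to the operator $\phi\mapsto V(\phi y)$ on $L_1$. This gives operators $V_t:Y\to Z$ with $\|V_t\|\le\|V\|$, strongly Borel in $t$, such that $Vf=\int V_tf(t)\,dt$. Put $B_t=UV_t$.

Fix $\varepsilon_j>0$ with $\sum\varepsilon_j=\varepsilon<1$. Say that a pair $(F,N)$ is *$j$-good for $t$* if the following hold for every rational $y$ in the unit ball of $Y_j$.

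(i) $\|B_ty-C_FB_ty\|\le\varepsilon_j$.

(ii) There are $l\le N$, finitely many rational $y_i\in Y_j$ with $Sy_i\le Sy+\varepsilon_j$, and rational convex weights $\lambda_i$, such that
$$\int\Big(E_l\big[1_F(SB_ty)^2\big]-\sum_i\lambda_i(SB_ty_i)^2\Big)_+^{1/2}<\varepsilon_j .$$

We check that such pairs exist. The functions $Sy$, for $y$ in the unit ball of $Y_j$, form a bounded set in a finite-dimensional space. So the rational points of this ball split into finitely many classes, within each of which the functions $Sy$ differ uniformly by at most $\varepsilon_j$.

By (2.1), the convex hull of the functions $(SB_ty)^2$ is bounded in $L_{1/2}$. Apply Lemma 2.4 to the convex hull arising from each class, intersect the sets obtained, and take the largest $N$. After a small change of the weights this gives (ii), with $|F^c|$ as small as we please. The function $S(B_ty-C_FB_ty)$ is at most $SB_ty$ and is supported in $\{M1_{F^c}>1/2\}$. So (i) follows from $(*)$ once $|F^c|$ is small enough.

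Regard $F$ as a point of the measure algebra, which is a Polish space. Conditions (i) and (ii) involve only countable quantifiers over Borel conditions on $(t,F,N)$. By the Jankov–von Neumann selection theorem we can choose $j$-good pairs $(F_j(t),N_j(t))$ depending measurably on $t$. Define
$$\Psi_t(y^j)_j=\big(C_{F_j(t)}\Pi_{\ge j}B_ty^j\big)_j .$$
By (i), the operator $\Psi f=\int\Psi_tf(t)\,dt$ is within $\varepsilon$ of $\Phi$. It remains to factor $\Psi$ through $W$.

Suppose that $N_j(t)\le\kappa_j$ for all $j$. Let $y=(y^j)\in\mathcal Y$ be rational with $\|y\|\le1$. For each nonzero $y^j$ take $l_j$, $y_{ji}$ and $\lambda_{ji}$ from (ii). By Lemma 2.3(c) and (2.1),
$$\begin{aligned}
4^{-n-1}\|\Psi_ty\|_\kappa
&\le\varepsilon+\int\Big(\sum_{j,i}\lambda_{ji}(SB_ty_{ji})^2\Big)^{1/2}\\
&\le\varepsilon+K_G\|U\|\|V\|\int\Big(\sum_{j,i}\lambda_{ji}(Sy_{ji})^2\Big)^{1/2}\\
&\le\varepsilon+K_G\|U\|\|V\|(1+\varepsilon).
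\end{aligned}$$
Hence $\Psi_t$ maps $\mathcal Y$ into $X_\kappa(\ell_2)$, with a bound independent of $t$ and $\kappa$.

For each $r$ choose an increasing sequence $\kappa^r$ with $|\{t:N_j(t)>\kappa^r_j\}|\le2^{-j-r}$ for all $j$. Up to a null set, $[0,1]^\Sigma$ is then a disjoint union of measurable sets $A_r$ such that $N_j\le\kappa_j^r$ on $A_r$ for all $j$. The map
$$f\longmapsto\Big(\int_{A_r}\Psi_tf(t)\,dt\Big)_r$$
is bounded into $\big(\sum_rX_{\kappa^r}(\ell_2)\big)_{\ell_1}$. The integrands are measurable in the stronger norms, because a continuous injection of separable Banach spaces is a Borel isomorphism onto its range.

By Lemma 2.3(b), adding the components is a bounded map into $X(\ell_2)$, and the composition is $\Psi$. By Lemma 2.3(a) the middle space is isomorphic to a complemented subspace of $\ell_1(W)\sim W$. ∎

*Proof of Theorem 2.1.* The map $h_P\otimes e_k\mapsto h_P\otimes r_k$, where $r_k$ are the Rademacher functions, shows that $H_1(\delta^{n-1},\ell_2)\prec H$. So $W\prec H$, which gives one implication.

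For the other, let $Z\prec H$ and take $U,V$ from Proposition 2.2. Then $V\Pi_{\le j}U$ is multiplication by a function $\gamma_j$. With $\gamma_{-1}=0$, the operator $V\Pi_{\ge j}U$ is multiplication by $1-\gamma_{j-1}$. Since $\Pi_{\le j}\to I$ strongly, $\gamma_j\to1$ in measure. Hence the sets
$$\Omega_j=\{\gamma_j\ge\tfrac12\}\cap\bigcap_{i<j}\{\gamma_i<\tfrac12\}$$
partition $[0,1]$ up to a null set.

Define $\mathcal U:Z\to\mathcal X$ and $\mathcal V:X(\ell_2)\to Z$ by
$$\mathcal Uz=\big(\Pi_{\le j}U(1_{\Omega_j}z)\big)_j,\qquad \mathcal V(g^j)_j=\sum_j1_{\Omega_j}Vg^j .$$
Both are bounded by (2.1). The operator $\mathcal V\Phi\,\mathcal U$ is multiplication by
$$\sum_j1_{\Omega_j}(1-\gamma_{j-1})\gamma_j\ge\tfrac14,$$
so it is invertible. By Proposition 2.5, $\mathcal V\Psi\mathcal U$ is invertible for some $\Psi$ which factors through $W$. Thus $Z\prec W$. ∎

*Remark.* Complementation is essential in Theorem 2.1. Every subspace of $L_1$ with an unconditional basis embeds in $H_1(\mathbf T)$ [14], and this includes $L_p$ for $1<p<2$.

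## 3. Tent spaces and the case of one variable

Replacing $\ell_2$ by $L_2$ makes $W$ itself a nonatomic lattice. When $n=2$ it is isomorphic to the tent space $T^1$ ([9], Theorem 4.1). So Theorem 2.1 and the decomposition method give the following characterization.

**Corollary 3.1.** *Up to Banach space isomorphism there is exactly one nonatomic lattice $Z\prec H_1(\mathbf T^n)$ such that $Z'\prec Z$ for every nonatomic lattice $Z'\prec H_1(\mathbf T^n)$. It is $\ell_1(L_2)$ for $n=1$, the tent space $T^1$ for $n=2$, and $\operatorname{Rad}H_1(\mathbf T^{n-1})$ for all $n\ge2$.*

**Corollary 3.2.** *For any Banach lattice $Y$, we have $\operatorname{Rad}Y\prec H_1(\mathbf T^n)$ if and only if $Y\prec W$.*

*Proof.* Either condition forces $Y$ to have cotype 2. Then $\operatorname{Rad}Y\sim Y(\ell_2)$ by [13], Theorem 1.d.6, and $Y(\ell_2)$ is isomorphic to the nonatomic lattice $Y(L_2)$. Now use Theorem 2.1, together with $Y\prec\operatorname{Rad}Y$ and $\operatorname{Rad}W\sim W$. ∎

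*Remark.* For $n=1$ and $Y=H_1(\delta)$ this contains Bourgain's theorem [2] that $\operatorname{Rad}H_1$ is not complemented in $H_1$. Indeed $H_1$ contains $\ell_p$ for $1<p<2$, while $\ell_1(\ell_2)$ does not.

In one variable we can recover the order as well.

**Theorem 3.3.** *A nonzero nonatomic Banach lattice is isomorphic to a complemented subspace of $H_1(\mathbf T)$ if and only if it is lattice-isomorphic to $L_2$ or to $\ell_1(L_2)$.*

*Proof.* Both of these lattices are complemented in $W=\ell_1(\ell_2)$. Conversely, let $Z\prec H_1(\mathbf T)$ be represented as a Köthe space on $[0,1]$. By Theorem 2.1 there are $A:Z\to\ell_1(\ell_2)$ and $B:\ell_1(\ell_2)\to Z$ with $BA=I$. Denote their components by $A_j:Z\to\ell_2$ and $B_j:\ell_2\to Z$.

Let $\mathfrak M$ be an invariant mean on the abelian group of all measurable functions $\theta$ with values $\pm1$. For simple $x,y$ consider the bilinear forms
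$$\mathfrak M\,(A_j\theta x,A_j\theta y)\qquad\text{and}\qquad\mathfrak M\int\theta y\,B_jA_j\theta x .$$
By invariance they vanish when $x$ and $y$ are disjoint. By order continuity they are therefore equal to $\int a_j^2xy$ and $\int g_jxy$, for some $0\le a_j\in L_2$ and $g_j\in L_1$.

The mean is a weak* limit of finite convex combinations of point evaluations. So (2.1) and the Cauchy–Schwarz inequality give
$$\sum_j\|a_jx\|_2\le K_G\|A\|\|x\|,\qquad\int|g_jxy|\le\|B\|\,\|a_jx\|_2\,\|y\|_{Z^*}.\tag{3.1}$$
These extend to all $x\in Z$ and $y\in Z^*$ by monotone convergence.

A weakly compact subset of $\ell_1(\ell_2)$ has uniformly small tails. Hence $\sum_jB_jA_j\theta x$ converges to $\theta x$ uniformly in $\theta$. Taking $x=1_D$ and $y=1$ gives $|D|=\sum_j\int_Dg_j$ for every measurable $D$. So $\sum|g_j|\ge1$ almost everywhere.

Let $N(s)$ be the first integer with $\sum_{j\le N(s)}|g_j(s)|\ge1/2$. If $j\le N(s)$ and $a_j(s)>0$, let $a'_j(s)$ be the largest integer power of $2$ not exceeding $a_j(s)$. Otherwise put $a_j'(s)=0$. Then (3.1) gives
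$$\frac{\|x\|}{4\|B\|}\le\sum_j\|a'_jx\|_2\le K_G\|A\|\|x\| .$$

The sequence $(a'_j(s))_j$ takes only countably many values. Let $D_i$ be its level sets of positive measure. The equivalent norm just found depends only on the numbers $\|x1_{D_i}\|_2$, and increases with them. Averaging over the $D_i$ is thus a bounded projection onto the closed span of the normalized indicators $y_i=1_{D_i}/\|1_{D_i}\|$.

We now use a theorem of Bourgain, Casazza, Lindenstrauss and Tzafriri ([4], Section 2). If $(y_i)$ is a normalized unconditional basis of a complemented subspace of $\ell_1(\ell_2)$, then the indices split into sets $\tau_k$ such that $\|\sum c_iy_i\|$ is equivalent to $\sum_k(\sum_{i\in\tau_k}c_i^2)^{1/2}$. Hence, for suitable weights $w_i>0$, the norm of $Z$ is equivalent to
$$\sum_k\Big(\sum_{i\in\tau_k}w_i\int_{D_i}x^2\Big)^{1/2}.$$
This is a finite or infinite $\ell_1$-sum of separable nonatomic $L_2$-spaces. ∎

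## 4. The atomic part

A Banach space $E$ is *primary* if $E\sim F\oplus G$ implies $F\sim E$ or $G\sim E$.

**Theorem 4.1.** *For every $n$ the spaces $H_1(\mathbf T^n)$ and $\operatorname{Rad}H_1(\mathbf T^n)$ are primary. In particular the tent space $T^1$ is primary.*

The method goes back to Enflo and Maurey and to Capon [5]. Random block systems and iterated limits of diagonal entries were used in two parameters by Lechner, Motakis, Müller and Schlumprecht [10]; see also [11]. The additional point here is the identity (4.3), which handles any number of parameters.

*Proof.* Let $\mathcal W_\nu$ be the set of dyadic boxes $I_1\times\dots\times I_\nu$ with $|I_1|\ge\dots\ge|I_\nu|$. Let $H'$ be the band of $H$ spanned by $\mathcal W_n$. It contains $\ell_1(H')$ as a band, and $H$ is the sum of at most $n!$ bands, each isometric to a band of $H'$. So $H'\sim H$.

Given an operator $T$ on $H$ and $\varepsilon>0$, we shall find a scalar $\lambda$ and contractions $J,Q$ on $H$ with $QJ=I$, such that the compression of $QTJ$ to $H'$ is within $\varepsilon$ of $\lambda I$. For $\varepsilon<1/2$ the identity of $H'$ then factors through $T$ or through $I-T$. Applied to a projection, this proves that $H$ is primary by the decomposition method.

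*Block systems.* In each variable we shall choose levels $m_0<m_1<\cdots$ and signs $\theta_K$. Start with $B_{[0,1]}=[0,1]$. For $|I|=2^{-j}$ set
$$b_I=\sum_{K\subset B_I,\ |K|=2^{-m_j}}\theta_Kh_K,\qquad B_{I^\pm}=\{b_I=\pm1\},$$
where $I^\pm$ are the halves of $I$. For boxes define $b_R$, $B_R$ and $\theta_K$ by taking products.

Put $Jh_R=b_R$ and $(Qa)_R=\langle a,b_R\rangle/|R|$. Then $J$ is an isometry and $QJ=I$. Let $\mathcal B$ be the $\sigma$-algebra generated by all the $B_R$. For a box $K$ occurring in $b_R$ we have $E(1_K\mid\mathcal B)=|K||R|^{-1}1_{B_R}$. Apply this to the functions $\sum\theta_Ka_K1_K$, where $K$ runs over the boxes of one shape, and use Jensen's inequality in $\ell_2$. We get $S(JQa)\le E(Sa\mid\mathcal B)$, so $\|Q\|\le1$.

*Limits of $T$.* Fix a free ultrafilter on the integers. For finite Haar sums $u,v$ in the first $\nu$ variables we define a bounded function $\phi_\nu(u,v)$ of the remaining variables. Put $\phi_n(u,v)=\langle Tu,v\rangle$ and
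$$\phi_{\nu-1}(u,v)=\lim_m\sum_{|K|=2^{-m}}\frac{1_K}{|K|}\otimes\phi_\nu(u\otimes h_K,v\otimes h_K),$$
the limit being a weak* limit along the ultrafilter. These maps are bilinear, and by downward induction
$$\|\phi_\nu(u,v)\|_\infty\le\|T\|\,\|Su\|_1\|Sv\|_\infty.\tag{4.1}$$

Let $\lambda=\int\phi_0(1,1)$ and $\psi_{\emptyset,\emptyset}=\phi_0(1,1)-\lambda$. For $P=P_0\times I$ and $P'=P'_0\times I'$ in $\mathcal W_\nu$ let
$$\psi_{P,P'}=\phi_\nu(b_P,b_{P'})-\delta_{II'}\int_{B_I}\phi_{\nu-1}(b_{P_0},b_{P'_0})\,dt_\nu .$$
Choose $\varepsilon_{P,P'}>0$ with $\sum\varepsilon_{P,P'}/|P|<\varepsilon$, where $|\emptyset|=1$. We construct the block system so that
$$\Big|\int_{B_L}\psi_{P,P'}\Big|\le\varepsilon_{P,P'}|L|\tag{4.2}$$
for every dyadic box $L$ in the last $n-\nu$ variables.

*The construction.* We take the pairs $(j,\nu)$ in lexicographic order. At stage $(j,\nu)$ we choose the functions $b_I$ with $|I|=2^{-j}$ in the $\nu$-th variable. By a *cell* we mean a product of the finest sets $B_I$ defined so far. We maintain the following condition: every $\psi_{P,P'}$ already determined has mean of modulus less than $\varepsilon_{P,P'}$ on each cell in its variables. This holds initially, and it implies (4.2).

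At stage $(j,\nu)$ take a large level $m$ and independent random signs. The new functions $b_I$ tend weak* to zero in $L_\infty$ as $m\to\infty$, uniformly in the signs. So for large $m$ the finitely many earlier conditions survive the halving of the cells.

The newly determined functions are the $\psi_{P,P'}$ with $P,P'\in\mathcal W_\nu$ and $\min(|I|,|I'|)=2^{-j}$. For them $b_{P_0}$ and $b_{P_0'}$ have already been chosen. Fix such a pair and a cell $D$ in the last $n-\nu$ variables, and put
$$c(f,g)=\int_D\phi_\nu(b_{P_0}\otimes f,\ b_{P_0'}\otimes g).$$
By (4.1), $|c(f,g)|\le\|T\|\|Sf\|_1\|Sg\|_\infty$. In the following three cases $K$ and $K'$ run over intervals of length $2^{-m}$.

1. *Both $b_I$ and $b_{I'}$ are new.* The expectation of $c(b_I,b_{I'})$ is $\delta_{II'}\sum_{K\subset B_I}c(h_K,h_K)$. Along the ultrafilter this tends to the term subtracted in $\int_D\psi_{P,P'}$. Since $\sum_{K'}|c(h_K,h_{K'})|\le\|T\|2^{-m}$, the variance is at most $2\sum_{K,K'}c(h_K,h_{K'})^2\le2\|T\|^22^{-m}$.

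2. *Only $b_I$ is new.* The second moment of $c(b_I,b_{I'})$ is at most $\sum_Kc(h_K,b_{I'})^2\le\|T\|^22^{-m}$.

3. *Only $b_{I'}$ is new.* Then $|c(b_I,b_{I'})|\le s_m$, where $s_m=\sum_K|c(b_I,h_K)|$. Any $N$ of the numbers $s_m$ have sum at most $\|T\|\sqrt N$, so $s_m\to0$.

In each case $\int_D\psi_{P,P'}\to0$ in probability along the ultrafilter. So some choice of $m$ and of the signs meets all the requirements.

*The estimate.* For $R,R'\in\mathcal W_n$ write $R=P_\nu\times L_\nu$ and $R'=P'_\nu\times L'_\nu$, with $P_\nu,P'_\nu\in\mathcal W_\nu$. The definitions telescope to give
$$\langle Tb_R,b_{R'}\rangle-\lambda\delta_{RR'}|R|=\sum_{\substack{0\le\nu\le n\\ L_\nu=L'_\nu}}\ \int_{B_{L_\nu}}\psi_{P_\nu,P'_\nu}.\tag{4.3}$$
Thus the compression of $QTJ-\lambda I$ to $H'$ is the sum, over all pairs $P,P'$, of the compressions of the operators
$$h_{P\times L}\longmapsto\Big(\frac1{|P'||L|}\int_{B_L}\psi_{P,P'}\Big)h_{P'\times L},$$
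which vanish on the other Haar functions. By (4.2) such an operator has norm at most $\varepsilon_{P,P'}/|P|$. This completes the proof for $H$.

*The vector-valued case.* Let $T$ act on $H(\ell_2)$, with components $T_{kl}:H\to H$. Each matrix entry of $T_{kl}$ tends to zero when one of $k,l$ is fixed and the other tends to infinity. Along a subsequence the matrices of $T_{kk}$ converge entrywise. By Fatou's lemma the limit is the matrix of a bounded operator $T_0$ on $H$.

Let $E$ be the band spanned by those $h_R\otimes e_k$ for which all sides of $R$ are at least $2^{-k}$. Each new index $k$ brings in only finitely many matrix entries. So, after passing to a subsequence of $(e_k)$ and relabelling, we may assume that the compressions of $T$ and $T_0\otimes I$ to $E$ are arbitrarily close.

Choose $J,Q,\lambda$ for $T_0$ as above. The vectors $h_R\otimes e_k$ with $R\in\mathcal W_n$ and $b_R\otimes e_k\in E$ span a band isometric to $H'(\ell_2)$. By (2.1), the compression of $(Q\otimes I)T(J\otimes I)$ to this band can be made arbitrarily close to $\lambda I$. Since $H'(\ell_2)\sim H(\ell_2)$, we conclude as before. ∎

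A lattice $Y$ isomorphic to $H_1(\mathbf T^n)$ is order continuous. It is therefore the sum of the band $Y_a$ spanned by its atoms and a nonatomic band $Y_c$.

**Corollary 4.2.** *We have $Y_a\sim H_1(\mathbf T^n)$. For $n\ge2$, the lattices which occur as $Y_c$ are exactly the nonatomic lattices isomorphic to complemented subspaces of $\operatorname{Rad}H_1(\mathbf T^{n-1})$. For $n=1$ they are, up to lattice isomorphism, $\{0\}$, $L_2$ and $\ell_1(L_2)$.*

*Proof.* By [9], Corollary 3.4, the band $Y_c$ is not isomorphic to $H_1(\mathbf T^n)$. So $Y_a$ is, by Theorem 4.1. The conditions on $Y_c$ are necessary by Theorems 2.1 and 3.3. Conversely, if $Z\prec W$ is nonatomic, then $H\oplus Z\sim H$, and $Z$ is the nonatomic band of the lattice $H\oplus Z$. ∎
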